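# Spatial mixing and the connective constant: A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit two theorems of Sinclair, Srivastava, Štefankovič and Yin about graphs of connective constant at most $\Delta$. The first gives strong spatial mixing and an FPTAS for the hard core model when $\lambda<\Delta^\Delta/(\Delta-1)^{\Delta+1}$. The second gives an FPTAS for the monomer-dimer model at every activity. We give one short, self-contained proof of both. After a change of variable, each model's recurrence is a univariate function of the $\ell_q$ norm of its inputs. The multivariate optimization in the original proof can then be replaced by the triangle inequality. For the hard core model, the argument also yields the exact decay rate of the $\Delta$-ary tree.

## 1 Introduction

### 1.1 Background

Let $G$ be a finite graph. The *hard core model* with activity $\lambda>0$ gives each independent set $I$ the weight $\lambda^{|I|}$. The *monomer-dimer model* with activity $\gamma>0$ gives each matching $M$ the weight $\gamma^{|M|}$. In both models the total weight is the *partition function* $Z(G)$, and the normalized weights form the *Gibbs distribution*. An FPTAS is a deterministic algorithm that computes $Z(G)$ to within a factor $1\pm\epsilon$ in time polynomial in $n=|V(G)|$ and $1/\epsilon$.

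For graphs of maximum degree $\Delta+1$, Weitz [13] obtained an FPTAS for the hard core model whenever
$$\lambda<\lambda_c(\Delta):=\frac{\Delta^\Delta}{(\Delta-1)^{\Delta+1}},$$
and Bayati *et al.* [1] obtained one for the monomer-dimer model for every $\gamma$. Sinclair, Srivastava, Štefankovič and Yin [11] showed that the degree bound is unnecessary. It is enough that $\Delta$ bounds the *connective constant*, the exponential growth rate of the number of self-avoiding walks. This covers sparse random graphs, and it improves the thresholds known for lattices.

### 1.2 Contributions

We give a new proof of both main theorems of [11]. Throughout, $\Delta>1$ is a real number. Definitions are in Section 2.

**Theorem 1.1 (Hard core model).** *Let $\mathcal G$ be a family of graphs of connective constant at most $\Delta$, and let $\lambda<\lambda_c(\Delta)$. The hard core partition function has an FPTAS on the finite graphs of $\mathcal G$. Strong spatial mixing holds on all graphs of $\mathcal G$, including locally finite infinite ones. It holds at every rate greater than $\Delta p$, where $p\in(0,1/\Delta)$ solves $p=\lambda(1-p)^{\Delta+1}$.*

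The last sentence goes beyond [11], and is sharp for integer $\Delta$ (Remark 4.1). For fixed $\Delta$ and small $\lambda$, the rate $\Delta p$ is of order $\lambda$, while the proof in [11] gives order $\sqrt\lambda$.

**Theorem 1.2 (Monomer-dimer model).** *Let $\mathcal G$ be a family of finite graphs of connective constant at most $\Delta$, and fix $\gamma>0$. The monomer-dimer partition function has an FPTAS on $\mathcal G$ with running time $(n/\epsilon)^{O(\sqrt{\gamma\Delta}\log\Delta)}$.*

As in [11], this form of the exponent treats $\gamma\Delta$ and $\log\Delta$ as bounded away from zero, and absorbs the constant $a$ of Definition 2.1. Section 5 gives an explicit bound for all parameter values.

### 1.3 Techniques

We keep the plan of [11, 12]. A marginal is computed by a recurrence along self-avoiding walks. If the error at each node is bounded by a small enough multiple of the $\ell_q$ norm of the errors at its children, then the error at the root is controlled by the number of walks.

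The difficulty lies in this one-step bound. In [11], the mean value theorem and Hölder's inequality reduce it to a constrained maximization in $d$ variables, where $d$ is the number of children. A symmetrization lemma then shows that the nonzero coordinates of a maximizer are equal. That lemma is proved separately for each model, by a case analysis of higher derivatives. Two further maximizations follow, over the common value and over $d$.

We avoid these steps by choosing a different *message*, that is, a different change of variable. Both recurrences can be written as $x=f(x_1+\dots+x_d)$, where the variables are nonnegative and $f$ does not depend on $d$. In terms of $z=x^{1/q}$, this reads
$$z=g\big(\|(z_1,\dots,z_d)\|_q\big),\qquad g(t):=f(t^q)^{1/q}.$$
Every norm is 1-Lipschitz with respect to itself. So we only need to bound $|g'|$, a function of one variable in which $d$ does not appear. This takes one logarithmic derivative for each model.

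### 1.4 Related work

Measuring errors in $\ell_2$ to bring in the connective constant is due to Sinclair, Srivastava and Yin [12]. Tuning an exponent $q$ to the parameters is due to [11], and the induction in Lemma 3.2 comes from these two papers. Our $q$ agrees with that of [11] for the hard core model at $\lambda=\lambda_c(\Delta)$, and for the monomer-dimer model when $\gamma\Delta\ge 3/4$. The recurrences and the reduction from counting to marginals are standard [1, 6, 10, 13]. We include their short proofs.

Our message has two precedents. The coordinate $\log(1+R)$, where $R$ is the occupation ratio, appears in work on zeros of the independence polynomial. Peters and Regts [9] build a message from it, and Bencs, Csikvári, Srivastava and Vondrák [2] use it to write the recurrence as a function of a sum. Square roots and the $L^2$ norm are used by Michelen and Perkins [8] in their connective constant bound for repulsive point processes. Their setting is a continuum analogue of the case $f(s)=\lambda e^{-s}$, $q=2$. What we add is to match the power in the message to the tuned norm, in the additive coordinate. By contrast, [11] uses the message $\sinh^{-1}\sqrt R$ of Li, Lu and Yin [7] for independent sets, and $\frac12\log\frac{x}{2-x}$ for matchings.

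The connective constant has since been applied to fast sampling [3, 5] and to zero-freeness [4]. Both [3] and [4] take the one-step bound from [11], and we know of no earlier proof of it that avoids symmetrization. Yin and Zhang [14] recently gave deterministic algorithms for graphs of unbounded degree by a different method. Their hard core threshold depends on the maximum degree and their algorithm for matchings is quasipolynomial, so these results do not imply the theorems above.

## 2 Preliminaries

### 2.1 The connective constant

Graphs are simple and locally finite, and logarithms are natural. Let $N_G(v,\ell)$ count the self-avoiding walks in $G$ that start at $v$ and have $\ell$ edges. Thus $N_G(v,0)=1$, and passing to a subgraph cannot increase $N_G(v,\ell)$.

**Definition 2.1 (Connective constant [11, 12]).** An infinite graph $G$ has connective constant at most $\Delta$ if $\limsup_{\ell}N_G(v,\ell)^{1/\ell}\le\Delta$ for every vertex $v$. A family of finite graphs has connective constant at most $\Delta$ if there are constants $a>0$ and $c\ge1$ such that every vertex $v$ of every $n$-vertex member $G$ satisfies
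$$\sum_{k=1}^{\ell}N_G(v,k)\le c\Delta^\ell\qquad\text{for all }\ell\ge a\log n. \tag{1}$$

### 2.2 Strong spatial mixing

A *boundary condition* $\sigma$ for the hard core model fixes some vertices as occupied or unoccupied, with no two occupied vertices adjacent. For a vertex $v$ that is not fixed, the *occupation ratio* $R_v(\sigma)$ is the conditional probability that $v$ is occupied, divided by the conditional probability that it is not.

**Definition 2.2 (Strong spatial mixing).** Strong spatial mixing holds at rate $r<1$ if
$$|R_v(\sigma)-R_v(\tau)|=O(r^\ell)$$
uniformly over boundary conditions $\sigma,\tau$ that agree at all vertices at distance less than $\ell$ from $v$.

The quantifiers follow Definition 2.1, as they do in the proof in [11]. For a family of finite graphs, the implied constant is uniform and $\ell\ge a\log n$. For an infinite graph, the constant may depend on $v$ through the numbers $N_G(v,\cdot)$. Both cases will follow from a single explicit inequality, eq. (6).

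On an infinite graph it suffices to treat boundary conditions that leave finitely many vertices free. Indeed, the occupation probability in any Gibbs measure consistent with $\sigma$ is an average of such probabilities, obtained by also fixing the vertices at distance greater than $\ell$ from $v$. It therefore lies in every interval that contains all of them.

### 2.3 The recurrences and their truncations

Fix an ordering of the vertices, to be inherited by all subgraphs. Let $v$ be a vertex of a finite graph $H$, with neighbors $v_1<\dots<v_d$. Define the following quantities.

| Model | $x(H,v)$ | $H_i$ | $f(s)$ |
|---|---|---|---|
| Hard core | $\log\big(Z(H)/Z(H-v)\big)$ | $H-\{v,v_1,\dots,v_{i-1}\}$ | $\log(1+\lambda e^{-s})$ |
| Monomer-dimer | $Z(H-v)/Z(H)$ | $H-v$ | $1/(1+\gamma s)$ |

**Lemma 2.1 (Recurrence).** *In both models,*
$$x(H,v)=f\Big(\sum_{i=1}^d x(H_i,v_i)\Big).\tag{2}$$

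*Proof.* Splitting independent sets according to whether they contain $v$ gives $Z(H)=Z(H-v)+\lambda Z(H-\{v,v_1,\dots,v_d\})$. By telescoping,
$$\frac{Z(H)}{Z(H-v)}=1+\lambda\prod_{i=1}^d\frac{Z(H_i-v_i)}{Z(H_i)},$$
and taking logarithms gives (2). Splitting matchings according to the partner of $v$, if any, gives $Z(H)=Z(H-v)+\gamma\sum_iZ(H-v-v_i)$. Now divide by $Z(H-v)$ and take reciprocals. ∎

The *truncated recurrence* is
$$x_0(H,v):=0,\qquad x_\ell(H,v):=f\Big(\sum_{i=1}^d x_{\ell-1}(H_i,v_i)\Big).$$
In both models $f$ is positive and decreasing on $[0,\infty)$. Hence $x$ and $x_\ell$ take values in $[0,b]$, where $b:=f(0)$.

Each $H_i$ is a subgraph of $H-v$, so prefixing $v$ to a self-avoiding walk from $v_i$ in $H_i$ gives a self-avoiding walk in $H$. Therefore
$$\sum_{i=1}^d N_{H_i}(v_i,\ell-1)\le N_H(v,\ell).\tag{3}$$
For the same reason, the recursive calls that compute $x_\ell(H,v)$ form a subtree of the tree of self-avoiding walks from $v$. There are at most $\sum_{k=0}^\ell N_H(v,k)$ of them, and they inspect only vertices within distance $\ell$ of $v$.

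## 3 Decay of correlations from the triangle inequality

This section treats both models at once. Let $s_*>0$ be the unique solution of $s_*=\Delta f(s_*)$, and put
$$\kappa:=\Delta\,|f'(s_*)|.$$
Thus $\kappa$ is the absolute value of the derivative of the $\Delta$-ary tree recurrence $x\mapsto f(\Delta x)$ at its fixed point.

**Definition 3.1 (Admissible exponent).** A real number $q>1$ is *admissible* if
$$h(s):=|f'(s)|\Big(\frac{s}{f(s)}\Big)^{1-1/q}$$
attains its maximum over $s>0$ at $s=s_*$.

Sections 4 and 5 show that each model has an admissible exponent. For the rest of this section we fix one, and use the message $\phi(x):=x^{1/q}$.

**Lemma 3.1 (One step).** *For every $d\ge0$ and all $\boldsymbol x,\boldsymbol y\in[0,\infty)^d$,*
$$\Big|\phi\Big(f\Big(\sum_i x_i\Big)\Big)-\phi\Big(f\Big(\sum_i y_i\Big)\Big)\Big|^q\le\frac{\kappa^q}{\Delta}\sum_i|\phi(x_i)-\phi(y_i)|^q.$$

*Proof.* The function $g(t):=f(t^q)^{1/q}$ is continuous on $[0,\infty)$. For $t>0$,
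$$|g'(t)|=|f'(t^q)|\;t^{q-1}f(t^q)^{1/q-1}=h(t^q)\le h(s_*)=\kappa\Delta^{-1/q}.$$
Put $u_i=\phi(x_i)$ and $w_i=\phi(y_i)$, so that $\sum_i x_i=\|\boldsymbol u\|_q^q$ and $\sum_i y_i=\|\boldsymbol w\|_q^q$. The bound on $g'$ and the triangle inequality give
$$\big|g(\|\boldsymbol u\|_q)-g(\|\boldsymbol w\|_q)\big|\le\kappa\Delta^{-1/q}\,\big|\|\boldsymbol u\|_q-\|\boldsymbol w\|_q\big|\le\kappa\Delta^{-1/q}\,\|\boldsymbol u-\boldsymbol w\|_q.$$
The lemma is the $q$th power of this inequality. ∎

**Lemma 3.2 (Truncation error).** *For every finite graph $H$, every vertex $v$ of $H$ and every $\ell\ge0$,*
$$|x(H,v)-x_\ell(H,v)|\le qb\,\kappa^\ell\Big(\frac{N_H(v,\ell)}{\Delta^\ell}\Big)^{1/q}.$$

*Proof.* We show by induction on $\ell$ that
$$\big|\phi(x(H,v))-\phi(x_\ell(H,v))\big|^q\le b\Big(\frac{\kappa^q}{\Delta}\Big)^{\ell}N_H(v,\ell).\tag{4}$$
For $\ell=0$ this says $x(H,v)\le b$. For $\ell\ge1$, Lemma 3.1 and the induction hypothesis bound the left side by
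$$\frac{\kappa^q}{\Delta}\sum_{i=1}^d b\Big(\frac{\kappa^q}{\Delta}\Big)^{\ell-1}N_{H_i}(v_i,\ell-1),$$
and (3) gives (4). The lemma follows because $z\mapsto z^q$ has derivative at most $qb^{1-1/q}$ on $[0,b^{1/q}]$. ∎

**Lemma 3.3 (The algorithm).** *Suppose that $\kappa<1$, that $G$ satisfies (1), and that $0<\epsilon\le1$. Let $B=1$ for the hard core model and $B=1+\gamma n$ for the monomer-dimer model. Set*
$$\ell:=\Big\lceil\max\Big\{1,\ a\log n,\ \frac{\log(2nBqbc/\epsilon)}{\log(1/\kappa)}\Big\}\Big\rceil.\tag{5}$$
*Then $Z(G)$ can be computed to within a factor $1\pm\epsilon$ using $n^{O(1)}c\Delta^\ell$ operations. Since $\ell=O(1+\log(n/\epsilon))$, this is an FPTAS.*

*Proof.* List the vertices as $w_1,\dots,w_n$ and let $G_j=G-\{w_1,\dots,w_{j-1}\}$. Then
$$Z(G)=\prod_{j=1}^n\frac{Z(G_j)}{Z(G_j-w_j)}.$$
The $j$th factor is $e^{x(G_j,w_j)}$ in the hard core model and $1/x(G_j,w_j)$ in the monomer-dimer model. The algorithm outputs the product $\hat Z$ obtained by replacing $x$ with $x_\ell$.

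This replacement changes the logarithm of each factor by at most $B|x-x_\ell|$. For the monomer-dimer model, this is because $x$ and $x_\ell$ are both at least $1/(1+\gamma n)$. Since $N_{G_j}(w_j,\ell)\le N_G(w_j,\ell)\le c\Delta^\ell$, Lemma 3.2 gives
$$|\log\hat Z-\log Z(G)|\le nBqbc\,\kappa^\ell\le\epsilon/2.$$
Hence $\hat Z/Z(G)\in[1-\epsilon,1+\epsilon]$. By (1), there are at most $n(1+c\Delta^\ell)$ recursive calls in total. ∎

*Remark 3.1.* If the hard core algorithm stores $e^{x_\ell}$ in place of $x_\ell$, both recurrences use only field operations. For a fixed rational activity, bit lengths are at most linear in the number of calls. The bit complexity is therefore polynomial in the operation count.

## 4 An exponent for the hard core model

**Lemma 4.1.** *For every $\lambda>0$, the hard core model has an admissible exponent. Moreover $\kappa=\Delta p$, where $p\in(0,1)$ solves $p=\lambda(1-p)^{\Delta+1}$, and $\kappa<1$ if and only if $\lambda<\lambda_c(\Delta)$.*

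*Proof.* Write $x=f(s)=\log(1+\lambda e^{-s})$, so that $f'(s)=-(1-e^{-x})$. With $\theta=1-1/q$,
$$(\log h)'(s)=-e^{-x}+\theta\Big(\frac1s+\frac{1-e^{-x}}{x}\Big)=e^{-x}\big(\theta\,m(s)-1\big),\qquad m(s):=\frac{e^x}{s}+\frac{e^x-1}{x}.$$
The function $(e^x-1)/x=1+x/2+x^2/6+\cdots$ exceeds $1$ and increases with $x>0$, while $x$ decreases with $s$. So $m$ is decreasing and $m>1$. We may therefore choose $\theta=1/m(s_*)\in(0,1)$, which determines $q>1$. Then $h$ increases on $(0,s_*)$ and decreases on $(s_*,\infty)$, so $q$ is admissible.

Now let $x_*=f(s_*)$ and $p=|f'(s_*)|=1-e^{-x_*}$, so that $\kappa=\Delta p$. The equation $e^{x_*}-1=\lambda e^{-\Delta x_*}$ becomes $\lambda=p/(1-p)^{\Delta+1}$. The right side increases with $p$ and equals $\lambda_c(\Delta)$ at $p=1/\Delta$. ∎

*Proof of Theorem 1.1.* Lemmas 4.1 and 3.3 give the FPTAS. It remains to prove strong spatial mixing.

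Let $\sigma$ and $\tau$ agree at distance less than $\ell$ from $v$. Occupation ratios lie in $[0,\lambda]$, so we may assume $\ell\ge3$. Put $k=\ell-2$. Conditioning on $\sigma$ gives the hard core model on the finite graph $G^\sigma$, obtained by deleting all fixed vertices and all neighbors of occupied ones. Whether a vertex is deleted depends only on $\sigma$ at that vertex and its neighbors. Hence $G^\sigma$ and $G^\tau$ contain the same vertices of the ball of radius $k$ about $v$ in $G$.

If $v$ belongs to neither graph, both ratios are zero. Otherwise $x_k(G^\sigma,v)=x_k(G^\tau,v)$. Also $R_v(\sigma)=e^{x(G^\sigma,v)}-1$, and likewise for $\tau$. The exponential has derivative at most $1+\lambda$ on $[0,b]$. Applying Lemma 3.2 to both graphs, we obtain
$$|R_v(\sigma)-R_v(\tau)|\le2(1+\lambda)\,qb\,\kappa^{k}\Big(\frac{N_G(v,k)}{\Delta^{k}}\Big)^{1/q}.\tag{6}$$

For a family of finite graphs and $\ell\ge a\log n$, eq. (1) gives $N_G(v,k)\le c\Delta^{k+2}$, so the right side of (6) is $O(\kappa^\ell)$. For an infinite graph we have $\limsup_k(N_G(v,k)/\Delta^k)^{1/k}\le1$, so it is $O(r^\ell)$ for every $r>\kappa$. Finally, $\kappa=\Delta p<1$ by Lemma 4.1. ∎

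*Remark 4.1.* For integer $\Delta$, no rate below $\kappa$ is possible. Consider the infinite $\Delta$-ary tree, and let $F(x)=f(\Delta x)$. Fixing level $\ell$ as unoccupied or as occupied gives the value $F^{\ell}(0)$ or $F^{\ell-1}(0)$, respectively, for $\log(1+R)$ at the root. Lemma 3.1 with equal coordinates shows that these iterates converge to $x_*$. Their successive differences are nonzero, since $F$ is injective and $F(0)\neq0$. By the mean value theorem, the ratio of consecutive differences tends to $F'(x_*)=-\kappa$.

## 5 An exponent for the monomer-dimer model

**Lemma 5.1.** *For every $\gamma>0$, the exponent $q=\sqrt{1+4\gamma\Delta}$ is admissible for the monomer-dimer model, and $\kappa=(q-1)/(q+1)$.*

*Proof.* The equation for $s_*$ is $s_*(1+\gamma s_*)=\Delta$, so $q=1+2\gamma s_*$. Since $|f'(s)|=\gamma/(1+\gamma s)^2$, we have
$$h(s)=\frac{\gamma\,s^{1-1/q}}{(1+\gamma s)^{1+1/q}},\qquad(\log h)'(s)=\frac{q-1-2\gamma s}{q\,s(1+\gamma s)}=\frac{2\gamma\,(s_*-s)}{q\,s(1+\gamma s)}.$$
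Thus $h$ is maximized at $s_*$. Finally,
$$\kappa=\frac{\gamma\Delta}{(1+\gamma s_*)^2}=\frac{\gamma s_*}{1+\gamma s_*}=\frac{q-1}{q+1}.\qquad∎$$

*Proof of Theorem 1.2.* By Lemma 5.1, $\kappa<1$, so Lemma 3.3 gives an FPTAS. Here $b=1$ and
$$\log\frac1\kappa=\log\frac{1+1/q}{1-1/q}\ge\frac2q.$$
The depth in (5) therefore satisfies
$$\ell\le2+a\log n+\frac q2\log\frac{2cq\,n(1+\gamma n)}{\epsilon}\le(a+q)\log\frac n\epsilon+C,$$
where $C$ depends only on $\gamma$, $\Delta$ and $c$. Up to a constant factor, the number of operations is at most
$$n^{O(1)}\,(n/\epsilon)^{(a+\sqrt{1+4\gamma\Delta})\log\Delta},$$
which is the stated bound. ∎

## 6 Concluding remarks

The proof of Lemma 3.1 used two properties of the models. The recurrence is a function of a sum of nonnegative terms, and the univariate function $h$ is maximized at the fixed point of the $\Delta$-ary tree. Because the number of terms never enters, unbounded degrees and non-integer $\Delta$ need no separate treatment. It would be interesting to know which other spin systems have a coordinate with both properties.
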